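\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\bg}{\bar g}
\newcommand{\bn}{\bar\nabla}
\newcommand{\bD}{\bar\Delta}

\begin{document}

\title[Curvature bounds under singular Ricci de Turck flow]{Curvature Bounds under Singular Ricci de Turck Flow without Stability Assumptions}
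\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Ricci de Turck flows that preserve isolated conical singularities. In every dimension at least three we prove that lower bounds on the scalar curvature are preserved, with no condition on the cross section and for every positive order of the singularity. In dimension two this fails for some choices of gauge. Nonnegativity of the curvature operator, and every other invariant curvature cone, is preserved as well. Moreover, the scalar curvature is bounded at all positive times, and we determine the optimal growth of the Ricci curvature at the tip from one eigenvalue of the cross section. These results remove the spectral hypotheses from the theorems of Kr\"oncke, Marxen and Vertman.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

Let $M$ be a manifold of dimension $m=n+1$, with metrics $g(t)$ and vector fields $W(t)$, $t\in[0,T]$, satisfying
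\begin{equation}\label{flow}
\p_t g=-2\Ric(g)+\cL_Wg .
\end{equation}
For $W=0$ this is the Ricci flow. It is the Ricci de Turck flow with background metric $\tilde g$ if
\begin{equation}\label{dT}
W^k=g^{ij}\bigl(\Gamma^k_{ij}(g)-\Gamma^k_{ij}(\tilde g)\bigr).
\end{equation}
On a closed manifold the choice of $W$ is immaterial, and curvature bounds propagate by the maximum principle. On the regular part of a singular space, integral curves of $W$ may run into the singularity, and the curvature may be unbounded there.

We call $(g,W)$ a \emph{conical flow} if near each singular point
\[
g(t)=a(t)(dx^2+x^2g_F)+O(x^\gamma),\qquad W=O(x^{\gamma-1})
\]
for some $\gamma>0$; see Definition \ref{def}. Vertman \cite{Ve} constructed such flows under a spectral condition on the cross section $(F^n,g_F)$, called tangential stability. For these flows and $m\ge4$, Kr\"oncke, Marxen and Vertman \cite{KMV} proved two theorems. First, an initial bound on the Ricci curvature persists. Second, positive scalar curvature persists if $\gamma>3$ and $F$ is \emph{strongly} tangentially stable. They list only four compact symmetric spaces with this last property, and express the hope of removing it.

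Our first result needs neither stability nor an initial curvature bound. Write the smallest Laplace eigenvalue of $F$ that exceeds $n$ as $\alpha(\alpha+n-1)$ with $\alpha>1$, and put
\begin{equation}\label{xi}
\xi:=\min\{0,\alpha-2\}\in(-1,0].
\end{equation}
Thus $\xi=0$ exactly when there is no eigenvalue in $(n,2n+2)$.

\begin{thm}\label{A}
Let $(g,W)$ be a conical flow of dimension $m\ge3$. Suppose that $W$ is the de Turck field \eqref{dT} of a conical metric, or that $W$ is arbitrary and $F$ is tangentially stable. If $|\Ric(g(0))|\le Cx^\beta$ with $-2<\beta\le0$, then
\[
|R|\le C(x^2+t)^{\beta/2},\qquad |\Ric|\le Cx^\xi(x^2+t)^{\min\{\beta-\xi,0\}/2}.
\]
\end{thm}

The hypothesis on $\Ric(g(0))$ always holds for some $\beta>-2$. Hence the scalar curvature $R$ is bounded at every positive time, although the Ricci curvature need not be. No such bound was obtained in \cite{KMV}, where unbounded Ricci curvature was expected to make $R$ infinite. If $\xi=0$, the Ricci curvature also becomes bounded instantly, and it is bounded on $[0,T]$ if it is bounded initially. The proof takes place in a neighborhood of the tip. Our second result shows that this local statement is optimal for every cross section.

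\begin{thm}\label{B}
Let $(F^n,g_F)$, $n\ge2$, be a closed Einstein manifold with constant $n-1$.
\begin{enumerate}
\item If $\xi<0$, there is a stationary conical Ricci de Turck flow on a neighborhood of the tip with $\limsup_{x\to0}x^{-\xi}|\Ric|>0$.
\item If $F$ is not tangentially stable, then every $M$ with cross section $F$ carries a conical metric of bounded Ricci curvature from which no conical flow of bounded Ricci curvature starts, whatever the choice of $W$.
\end{enumerate}
\end{thm}

For lower bounds on the scalar curvature, no hypothesis on $F$, $W$ or $\gamma$ is needed.

\begin{thm}\label{C}
Let $(g,W)$ be a conical flow of dimension $m\ge3$. If $R_{g(0)}\ge c$, then
\begin{equation}\label{lower}
R_{g(t)}\ge c(t):=\frac{c}{1-2ct/m}.
\end{equation}
If $R_{g(0)}\ge0$ and $g(0)$ is not Ricci-flat, then $\inf_MR_{g(t)}>0$ for every $t>0$.

In dimension two there is a conical flow with $R_{g(0)}=2$ whose scalar curvature is unbounded below on every time interval $[0,t]$, $t>0$.
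\end{thm}

In codimension at least four we prove \eqref{lower} for much more general singular sets, including edges, without any curvature bound; see Theorem \ref{general}. The work \cite{KMV} was intended as a step toward positivity of the curvature operator. For isolated conical singularities we settle this for all of Hamilton's curvature conditions at once.

\begin{thm}\label{D}
Let $\cK$ be a closed convex $O(m)$-invariant cone of algebraic curvature operators, $m\ge3$, which has the identity in its interior and is preserved by Hamilton's ODE. Then the condition $\Rm\in\cK$ is preserved along every conical flow. In particular, nonnegativity of the curvature operator is preserved.
\end{thm}

Theorems \ref{A}, \ref{C} and \ref{D} are a priori statements; existence of the flow is not our subject. We do not know whether Theorem \ref{A} holds for arbitrary $W$ when $F$ is unstable, and we do not treat edges of codimension three.

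Flows preserving cone points on surfaces were studied by Yin \cite{Yin} and by Mazzeo, Rubinstein and Sesum \cite{MRS}. The angle-changing flows of \cite{MRS} have unbounded curvature; our two-dimensional example keeps the angle and moves the cone point instead. In higher dimensions, tangential stability was characterized by Kr\"oncke and Vertman \cite{KV}, and the indicial roots on Ricci-flat cones were computed by Kr\"oncke and Szab\'o \cite{KS}. Flows that smooth out a conical singularity, as in Gianniotis and Schulze \cite{GS}, are of a different nature.

Several of our tools are borrowed. Lemma \ref{low} uses the blow-up method for a priori estimates, cf.\ Simon \cite{Si}. Theorem \ref{general} adapts the removable singularity theorem of Brezis and V\'eron \cite{BV}; its first step is a Keller--Osserman bound, familiar in Ricci flow from Chen \cite{Ch}. Theorem \ref{B}(1) follows the construction scheme of Caffarelli, Hardt and Simon \cite{CHS}. Theorem \ref{D} relies on an algebraic theorem of Richard and Seshadri \cite{RS}.

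\section{Geometric preliminaries on conical flows}

Let $M$ be the interior of a compact connected manifold with boundary $F$. Fix a collar $(0,2)_x\times F$, and extend $x$ smoothly to $M$ with $x\ge1$ outside $(0,1)\times F$. We assume $F$ connected; several singular points are treated one at a time. Quantities of the cone metric $\bg=dx^2+x^2g_F$ carry a bar. For a tensor $u$ we write $u=\cO(x^\beta)$ if
\[
|\bn^ku|\le C_kx^{\beta-k}\quad\text{for all }k\ge0,
\]
uniformly in $t$. The symbol $O$ refers to the bound for $k=0$ alone.

\begin{defn}\label{def}
A metric is \emph{conical} if it equals $a\bg+\cO(x^\gamma)$ for constants $a,\gamma>0$. A \emph{conical flow} is a smooth solution of \eqref{flow} on $M\times[0,T]$ with
\[
g(t)=a(t)\bg+\cO(x^\gamma),\qquad W=\cO(x^{\gamma-1}),
\]
where $\gamma>0$ and $a$ is positive and continuous.
\end{defn}

We may decrease $\gamma$. So we assume $\gamma<1$ and, in Theorem \ref{A}, $\gamma-2\le\beta$. Integrating \eqref{flow} in time shows that the term of order $x^{-2}$ in $\Ric$ vanishes. Hence $\bg$ is Ricci-flat, $F$ is Einstein with constant $n-1$, and
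\begin{equation}\label{apriori}
\Ric=\cO(x^{\gamma-2}),\qquad \p_tg=\cO(x^{\gamma-2}).
\end{equation}
For $n\le3$ the cone is therefore flat.

\begin{rem}
The flows of \cite[\S5]{KMV} are given in H\"older spaces of finite order. Schauder estimates on rescaled annuli provide the remaining derivatives in Definition \ref{def}.

On an orbifold cone $\R^m/\Gamma$ one may also allow $g(t)$ to be asymptotic to a varying constant metric $\bg(A_t^{-1}\cdot,A_t^{-1}\cdot)$, with $A_t$ symmetric and positive. This reduces to Definition \ref{def}. Indeed, the bound on $\p_tg$ gives $|A_t-A_s|\le C(x^\gamma+|t-s|x^{\gamma-2})$ for all small $x$, so $A$ is $\gamma/2$-H\"older. Let $A(t,r)$ be its mollification at time scale $r^2$. The pullback of $g(t)$ by $y\mapsto A(t,|y|)y$, extended away from the tip by an isotopy, is $\bg+\cO(x^\gamma)$. It solves \eqref{flow} with a new field $W=\cO(x^{\gamma-1})$. On flat cones all our results allow arbitrary $W$.
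\end{rem}

We write $\Delta=\nabla^*\nabla$, denote the Lichnerowicz Laplacian by $\Delta_L$, and set $\cD f=-\Delta f+W(f)$ on functions. Locally \eqref{flow} is the pullback of a Ricci flow, so that (cf.\ \cite[\S6]{KMV})
\begin{equation}\label{evol}
\begin{gathered}
(\p_t+\Delta_L)\Ric=\cL_W\Ric,\qquad(\p_t-\cD)R=2|\Ric|^2,\\
(\p_t+\Delta)\Rm=\cL_W\Rm+\Rm*\Rm .
\end{gathered}
\end{equation}
The letter $\cE$ stands for any linear operator of the form
\[
\cE=\cO(x^\gamma)*\bn^2+\cO(x^{\gamma-1})*\bn+\cO(x^{\gamma-2}).
\]
Along a conical flow, \eqref{evol} becomes
\begin{equation}\label{frozen}
(\p_t+a^{-1}\bD_L)\Ric=\cE\Ric,\qquad(\p_t+a^{-1}\bD)R=\cE R+2|\Ric|^2 .
\end{equation}

\section{Tangential operators and tangential stability}

Identify the fibres of a tensor bundle along rays by parallel transport. Then each of $\bD$ and $\bD_L$ has the form
\begin{equation}\label{model}
L=-\p_x^2-\frac nx\p_x+\frac{\square}{x^2},
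\end{equation}
where the tangential operator $\square$ is self-adjoint and of Laplace type on $F$. For $\lambda\in\R$ let $L_\lambda$ be \eqref{model} with $\square$ replaced by $\lambda$, and put
\[
\zeta(\lambda)=-\frac{n-1}2+\operatorname{Re}\sqrt{\lambda+\Bigl(\frac{n-1}2\Bigr)^2}.
\]
Note that $\zeta(\lambda)$ has the sign of $\lambda$, and that $\zeta(n)=1$ and $\zeta(2n+2)=2$.

The cross section is \emph{tangentially stable} if the tangential operator $\square_L$ of $\bD_L$ is nonnegative on trace-free tensors, or equivalently on all symmetric $2$-tensors. The tangential operator of $\bD$ is always nonnegative, so cross sections of flat cones are tangentially stable. We use the following characterization.

\begin{thm}[{\cite[\S3]{KV}}]\label{char}
For $n\ge3$, $F$ is tangentially stable if and only if its Einstein operator is nonnegative on transverse traceless tensors and its Laplacian on functions has no eigenvalue in $(n,2n+2)$.
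\end{thm}

In particular, tangential stability implies $\xi=0$; for $n=2$ this is clear from the spectrum of $S^2$. The next computation can also be found in \cite{KS}.

\begin{lem}\label{vector}
If the cone is not flat, then every eigenvalue $\lambda$ of the tangential operator of $\bD$ on one-forms satisfies $\zeta(\lambda)\ge1+\xi$.
\end{lem}

\begin{proof}
On forms $x\omega$, with $\omega$ coclosed on $F$, the operator acts by $\nabla^*\nabla+1$. This is at least $n$ by the Bochner formula. On $dx$ it acts by $n$.

Now let $v$ be an eigenfunction on $F$ with eigenvalue $\lambda'=s(s+n-1)$, $s>0$. On the forms $f\,v\,dx+h\,x\,dv$ with $f,h\in\R$ the operator acts by
\[
(f,h)\mapsto\bigl((\lambda'+n)f-2\lambda'h,\ (\lambda'-n+2)h-2f\bigr).
\]
The eigenvalues are $(s-1)(s+n-2)$ and $(s+1)(s+n)$, for which $\zeta=s\mp1$. By the Lichnerowicz--Obata theorem \cite{Ob}, $\lambda'>n$. Hence $s\ge\alpha$.
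\end{proof}

\section{Weighted estimates for the heat equation on a cone}

For $\beta\le\mu$ we use the weights
\[
w_{\mu,\beta}(x,t)=x^\mu(x^2+t)^{(\beta-\mu)/2}.
\]
They satisfy $w_{\mu,\beta}\le x^\beta$, with equality at $t=0$. On $\{x\le1,\ t\le T\}$ we have $w_{\mu,\beta}\ge cx^\mu$ and
\begin{equation}\label{w}
x^\kappa w_{\mu,\beta}=w_{\mu+\kappa,\beta+\kappa},\qquad w_{\mu',\beta'}\le Cw_{\mu,\beta}\quad\text{if }\mu'\ge\mu,\ \beta'\ge\beta .
\end{equation}
Each weight varies by a bounded factor on the parabolic neighborhood
\[
P(x,t)=\{x/2\le x'\le2x,\ \max\{0,t-x^2\}\le t'\le t\}.
\]

\subsection{Modes that are known to be absent}

If $\lambda<0$, solutions of $(\p_t+L_\lambda)u=0$ are generally unbounded at $x=0$. We show that a solution which is known to be smaller than $x^{\zeta(\lambda)}$ obeys a uniform estimate. This holds however negative $\lambda$ is.

Let $\nu=\sqrt{\lambda+(n-1)^2/4}$. For $\operatorname{Re}z>0$ put $k_z(x)=x^{-(n-1)/2}K_\nu(zx)$, where $K_\nu$ is the modified Bessel function. Then $L_\lambda k_z=-z^2k_z$, the function $k_z$ decays exponentially at infinity, and
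\begin{equation}\label{bessel}
|k_z|+x|k_z'|\le C_z\,x^{1-n-\zeta(\lambda)}(1+|\log x|)\qquad(x\le1).
\end{equation}

\begin{lem}\label{transform}
Let $v$ solve $(\p_t+L_\lambda)v=0$ for $x\in(0,\infty)$ and $t$ in an interval. Suppose $|v|\le C(x^{\mu_0}+x^\mu)$ locally uniformly in $t$, with $\mu\ge\mu_0>\zeta(\lambda)$. Then $I_z(t)=\int_0^\infty vk_zx^ndx$ satisfies
\[
I_z'=z^2I_z .
\]
If $I_z(t)=0$ for all $z>0$, then $v(\cdot,t)=0$.
\end{lem}

\begin{proof}
Test the equation with $k_z$, cut off at $x\sim\eta$ and at infinity. By \eqref{bessel} the error at $x\sim\eta$ is $O(\eta^{\mu_0-\zeta(\lambda)}|\log\eta|)$, which tends to zero. This gives the ODE. For $z>0$,
\[
K_\nu(zx)=\frac12\Bigl(\frac x{2z}\Bigr)^\nu\int_0^\infty e^{-z^2s-x^2/4s}s^{-\nu-1}ds .
\]
So $z^\nu I_z$ is obtained from $v$ by two successive Laplace transforms, in the variables $x^2$ and $s$. Fubini's theorem applies by \eqref{bessel} with $\operatorname{Re}\nu$ in place of $\nu$. The Laplace transform is injective.
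\end{proof}

\begin{lem}\label{low}
Let $\beta_0\le\mu_0\le\mu$, $\beta_0\le\beta\le\mu$ and $\zeta(\lambda)<\min\{\mu_0,\beta_0+2\}$. Suppose that a function $u$ on $(0,\infty)\times[0,T]$ satisfies
\[
|u|\le Aw_{\mu_0,\beta_0},\qquad|(\p_t+L_\lambda)u|\le x^{-2}w_{\mu,\beta},\qquad|u(\cdot,0)|\le x^\beta .
\]
Then $|u|\le Cw_{\mu,\beta}$, with $C$ independent of $u$, $A$ and $T$.
\end{lem}

\begin{proof}
Let $w^\delta=w_{\mu,\beta}+\delta w_{\mu_0,\beta_0}$. The number $N=\sup|u|/w^\delta$ is finite, and it suffices to bound it independently of $u,A,T,\delta$. Otherwise there are $u_j,\delta_j$ with $N_j\to\infty$, and points $(x_j,t_j)$ where $|u_j|\ge\frac12N_jw^{\delta_j}$. Put $\theta_j=t_j/x_j^2$ and
\[
v_j(y,\tau)=\frac{u_j(x_jy,\,t_j+x_j^2\tau)}{N_jw^{\delta_j}(x_j,t_j)},\qquad-\theta_j\le\tau\le0 .
\]
Then $|v_j(1,0)|\ge\frac12$, and
\[
|v_j|\le\rho_j,\qquad|(\p_\tau+L_\lambda)v_j|\le\frac{\rho_j}{N_jy^2},\qquad|v_j|\le\frac{\rho_j}{N_j}\ \text{ at }\tau=-\theta_j,
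\]
where
\[
\rho_j=y^\mu\Bigl(\frac{y^2+\theta_j+\tau}{1+\theta_j}\Bigr)^{\frac{\beta-\mu}2}+y^{\mu_0}\Bigl(\frac{y^2+\theta_j+\tau}{1+\theta_j}\Bigr)^{\frac{\beta_0-\mu_0}2}.
\]
Pass to a subsequence with $\theta_j\to\theta\in[0,\infty]$.

Suppose $\theta=\infty$. By interior estimates a subsequence converges to a solution $v$ of $(\p_\tau+L_\lambda)v=0$ for $\tau\le0$, with $|v|\le y^\mu+y^{\mu_0}$ and $v(1,0)\ne0$. By Lemma \ref{transform}, $I_z(\tau)=e^{z^2\tau}I_z(0)$, and this is bounded as $\tau\to-\infty$. Hence $I_z(0)=0$ whenever $\operatorname{Re}z^2<0$. By analyticity in $z$ it vanishes for all $\operatorname{Re}z>0$. So $v(\cdot,0)=0$, a contradiction.

Suppose $\theta<\infty$. Local barriers give $|v_j|\le C(N_j^{-1}+\tau+\theta_j)$ on compact $y$-intervals. Thus $\theta>0$, and we obtain a limit solution $v$ on $(-\theta,0]$ with $v(1,0)\ne0$ and $v\to0$ pointwise as $\tau\to-\theta$. Lemma \ref{transform} applies on $(-\theta,0]$. Moreover $|v|\le C(y^\beta+y^{\beta_0})$, which is integrable against $|k_z|y^n$ because $\beta_0+2>\zeta(\lambda)$. Hence $I_z(\tau)\to0$ as $\tau\to-\theta$. So $I_z\equiv0$, and again $v(\cdot,0)=0$.
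\end{proof}

\subsection{The model estimate}

Let $L$ be $\bD$ or $\bD_L$, on a tensor bundle or a parallel subbundle, with tangential operator $\square$.

\begin{defn}\label{adm}
Let $\beta_0\le\mu_0\le\mu\le\mu_*$ and $\beta_0\le\beta\le\mu$. The passage from $(\mu_0,\beta_0)$ to $(\mu,\beta)$ is \emph{admissible with threshold} $\mu_*$ if $\beta_0>1-n-\mu_*$ and every eigenvalue $\lambda$ of $\square$ satisfies
\[
\zeta(\lambda)\ge\mu_*\qquad\text{or}\qquad\zeta(\lambda)<\min\{\mu_0,\beta_0+2\}.
\]
\end{defn}

\begin{prop}\label{modelest}
Consider an admissible passage. Let $\sigma\ge0$, with $\sigma>0$ if $\mu=\mu_*$. Let $u$ be a section that vanishes for $x\ge1$ and satisfies $|u|\le Aw_{\mu_0,\beta_0}$. Put $f=(\p_t+a^{-1}L)u$. Then
\[
\sup\frac{|u|}{w_{\mu,\beta}}\le C\Bigl(\sup\frac{x^{2-\sigma}|f|}{w_{\mu,\beta}}+\sup x^{-\beta}|u(\cdot,0)|\Bigr).
\]
The constant is independent of $A$, and depends on $a$ only through bounds for $a^{\pm1}$. Admissibility is needed only for the eigenvalues that occur in the expansion of $u$.
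\end{prop}

\begin{proof}
After replacing $t$ by $\int_0^ta^{-1}$ we may assume $a=1$. Normalize the bracket to be at most one, and write $w=w_{\mu,\beta}$. Finitely many eigensections of $\square$ satisfy the second alternative of Definition \ref{adm}. By Lemma \ref{low} their coefficients are bounded by $Cw$.

Let $u^+$ be the remaining part of $u$, and put $U(x,t)=\|u^+(x,\cdot,t)\|_{L^2(F)}$. The assumptions force $\mu_*>-(n-1)/2$. So the eigenvalues occurring in $u^+$ are at least $\lambda_*=\mu_*(\mu_*+n-1)$. Since $\langle u^+,\p_x^2u^+\rangle\le U\p_x^2U$, we get
\[
(\p_t+L_{\lambda_*})U\le Cx^{\sigma-2}w\quad\text{wherever }U>0 .
\]
Decrease $\sigma$ until $K:=\mu_*+\beta-\sigma+n-1>0$. Put
\[
p=\frac{\mu-\beta}2,\qquad q=\frac{x^2}{x^2+Kt},\qquad\psi=x^\mu(x^2+Kt)^{-p}e^{-x^\sigma}.
\]
For $x\le1$ the function $\psi$ is comparable to $w$. Its logarithmic derivative $\vartheta=x\p_x\log\psi=\mu-2pq-\sigma x^\sigma$ is nonincreasing in $x$ and at least $\beta-\sigma$. Therefore
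\begin{align*}
x^2\psi^{-1}(\p_t+L_{\lambda_*})\psi&=(\mu_*-\vartheta)(\mu_*+\vartheta+n-1)-x\p_x\vartheta-pKq\\
&\ge K(\mu_*-\mu+\sigma x^\sigma)\ \ge\ cx^\sigma .
\end{align*}
Choose $\beta_1$ with $1-n-\mu_*<\beta_1<\beta_0$. Then $L_{\lambda_*}x^{\beta_1}>0$. For a fixed large $C$ and any $\delta>0$, the function $C\psi+\delta x^{\beta_1}$ is a strict supersolution. It exceeds $U$ at $t=0$, at $x=1$ and near $x=0$. There can be no first point of contact, so $U\le C\psi$ after letting $\delta\to0$.

We have shown $\|u(x,\cdot,t)\|_{L^2(F)}\le Cw$. By Kato's inequality, $(\p_t+\bD)|u|\le Cx^{-2}|u|+|f|$. The local boundedness estimate for subsolutions \cite[Ch.~III]{LSU}, applied on $P(x,t)$, gives the pointwise bound.
\end{proof}

\subsection{Perturbed operators}

Suppose that $u=\cO(x^{-N})$ for some $N$ and that $|u|\le Cw_{\mu,\beta}$. Interpolating between the $C^0$ and $C^l$ norms on rescaled annuli, with $l$ large and $t$ fixed, we find
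\begin{equation}\label{interp}
x^k|\bn^ku|\le C_{k,\ve}\,x^{-\ve}w_{\mu,\beta}\qquad\text{for all }k\ge0,\ \ve>0 .
\end{equation}

\begin{prop}\label{boot}
Consider an admissible passage from $(\mu_0,\beta_0)$ to $(\mu,\beta)$. Let $u=\cO(x^{-N})$ solve $(\p_t+a^{-1}L)u=\cE u+f$ on the collar. Suppose that for some $\sigma>0$,
\[
|u|\le Cw_{\mu_0,\beta_0},\qquad|f|\le Cx^{\sigma-2}w_{\mu,\beta},\qquad|u(\cdot,0)|\le Cx^\beta .
\]
Then $|u|\le Cw_{\mu,\beta}$.
\end{prop}

\begin{proof}
Divide the segment from $(\mu_0,\beta_0)$ to $(\mu,\beta)$ into steps $(\mu_j,\beta_j)$ in which each coordinate increases by at most $\gamma/4$. Each step is admissible with the same threshold. If $|u|\le Cw_{\mu_j,\beta_j}$, then \eqref{interp} and \eqref{w} give
\[
|\cE u|\le Cx^{3\gamma/4-2}w_{\mu_j,\beta_j}\le Cx^{\gamma/2-2}w_{\mu_{j+1},\beta_{j+1}} .
\]
Multiply $u$ by a fixed cutoff function in $x$. The commutator terms are bounded and supported away from the tip. Proposition \ref{modelest} now gives $|u|\le Cw_{\mu_{j+1},\beta_{j+1}}$.
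\end{proof}

\section{Regularity of Ricci and scalar curvature along the flow}

In this section we prove Theorem \ref{A}. Its two assertions read
\[
|\Ric|\le Cw_{\xi,\min\{\beta,\xi\}},\qquad|R|\le Cw_{0,\beta}.
\]

\subsection{Tangentially stable cross sections with $n\ge3$}\label{stable}

Here $\xi=0$, all $\zeta(\lambda)$ are nonnegative, and $\gamma-2>1-n$. So the passage from $(\gamma-2,\gamma-2)$ to $(0,\beta)$ is admissible with threshold $0$. By \eqref{apriori}, \eqref{frozen} and Proposition \ref{boot}, $|\Ric|\le Cw_{0,\beta}$.

The trace-free part $E=\Ric-\frac Rmg$ may even decay at the tip. In \cite[\S7]{KMV} an initial decay is shown to persist. In fact the decay is acquired instantly.

\begin{prop}
Let $n\ge3$ and let $F$ be tangentially stable. Let $\mu\ge0$ be the smallest value of $\zeta$ on the spectrum of $\square_L$ on trace-free tensors. If $|E(0)|\le Cx^\beta$ with $-2<\beta\le\mu$, then $|E|\le Cw_{\mu,\beta}$.
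\end{prop}

\begin{proof}
From \eqref{evol} we get $(\p_t+\Delta_L-\cL_W)E=\frac2m(RE-|E|^2g)$, and the right side has the form $\cE E$. Let $u$ be the $\bg$-trace-free part of $E$. Since $\tr_gE=0$, we have $E=u+\cO(x^\gamma)*u$. Hence $(\p_t+a^{-1}\bD_L)u=\cE u$. Apply Proposition \ref{boot} with threshold $\mu$, starting from $(\gamma-2,\gamma-2)$.
\end{proof}

\subsection{Dimension three}

After passing to a double cover if necessary, the cone is $\R^3\setminus\{0\}$. The a priori bound now permits a term of order $x^{-1}$ in the spherical mean of $\Ric$. The Bianchi identity excludes it.

Let $G=\Ric-\frac12(\tr_{\bg}\Ric)\bg$, which is an invertible linear function of $\Ric$. In Cartesian coordinates $y$,
\[
(\p_t+a^{-1}\bD)G=\cE G,\qquad\p_jG_{ij}=\cO(x^\gamma)*\p G+\cO(x^{\gamma-1})*G .
\]
Write $G=G^0+G^\perp$, where $G^0(x,t)$ is the componentwise mean over the sphere of radius $x$.

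Suppose $|G|\le Cw_{\mu',\beta'}$ with $\gamma-2\le\beta'\le\mu'\le0$. Choose $\mu''\in[\mu',\mu'+\gamma/2]$ and $\beta''\in[\beta',\beta'+\gamma/2]$ with
\[
\mu''\ne0,\qquad\beta''<0,\qquad\beta''\le\min\{\mu'',\beta\},
\]
and put $w=w_{\mu'',\beta''}$. We claim that
\begin{equation}\label{step3}
|G|\le Cw_{\min\{\mu'',0\},\beta''}.
\end{equation}

By \eqref{interp}, $x^2|\cE G|+x|\p_jG_{ij}|\le Cw$. The eigenvalues occurring in $G^\perp$ have $\zeta\ge1$, and $\beta'>-2$. So Proposition \ref{modelest} with threshold $1$, applied after a cutoff, gives $|G^\perp|\le Cw$.

Let $H(x,t)$ be the mean of $G$ over the ball $B_x$. Since $G=O(x^{\gamma-2})$, there is no contribution from the origin in the identity
\[
\int_{B_x}G_{ik}=\frac1x\int_{\p B_x}G_{ij}y_jy_k-\int_{B_x}y_k\,\p_jG_{ij}.
\]
The part $G^0$ contributes exactly $|B_x|G^0_{ik}$ to the boundary integral. Also $w(r,t)\le(r/x)^{\beta''}w(x,t)$ for $r\le x$. It follows that $|H-G^0|\le Cw$. Since $x\p_xH=3(G^0-H)$, we obtain
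\[
|H(x,t)|\le C+C\int_x^1w(r,t)\frac{dr}r\le Cw_{\min\{\mu'',0\},\beta''}.
\]
This proves \eqref{step3}.

If $\beta<0$, finitely many such steps lead from $(\gamma-2,\gamma-2)$ to $|G|\le Cw_{0,\beta}$. If $\beta=0$, they lead to $|G|\le Cw_{0,-1/2}$. The passage from $(0,-1/2)$ to $(0,0)$ is admissible with threshold $0$, and Proposition \ref{boot} finishes the proof.

\subsection{Arbitrary cross sections}

Now let $W$ be the de Turck field of a conical metric $\tilde g$. By the preceding cases we may assume that the cone is not flat, so $n\ge4$. Choose $\ve\in(0,\gamma/2)$ so small that no eigenvalue of $\square_L$ has $\zeta(\lambda)$ in $[-\ve,0)$ or in $[\xi-\ve,\xi)$.

The key observation is that difference quotients of the metric in time are bounded. They therefore contain none of the unbounded modes, and Lemma \ref{low} makes this quantitative.

\begin{lem}\label{gdot}
We have $|\p_tg|\le Cw_{-\ve,\gamma-2}$.
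\end{lem}

\begin{proof}
Write the flow as $\p_tg=\mathcal Q(g)$. The field \eqref{dT} depends on $\tilde g$ only through its connection. Hence, at a metric $b\bg+\cO(x^\gamma)$ with constant $b$, the linearization of $\mathcal Q$ is $-b^{-1}\bD_L+\cE$.

Put $u_h=(g(t+h)-g(t))/h$ on $[0,T-h]$. Integrating the linearization along the segment from $g(t)$ to $g(t+h)$ gives
\begin{equation}\label{uh}
(\p_t+a_h^{-1}\bD_L)u_h=\cE_hu_h .
\end{equation}
Here $a_h(t)^{\pm1}$ and the coefficients of $\cE_h$ satisfy bounds that are uniform in $h$. By \eqref{apriori}, $u_h=\cO(x^{\gamma-2})$ uniformly in $h$. In addition, $|u_h|\le C/h$. So with $w=w_{-\ve,\gamma-2}$ and $r>0$ small,
\[
N:=\sup_{x\le r}|u_h|/w<\infty .
\]

Below, $C$ is independent of $r$ and $h$, and $C_r$ is independent of $h$. We have
\[
\sum_{k\le2}x^k|\bn^ku_h|\le(CN+C_r)w\qquad\text{for }x\le r .
\]
For $t\le x^2$ this follows from $u_h=\cO(x^{\gamma-2})$. For $t\ge x^2$ it follows from interior estimates for \eqref{uh} on $P(x,t)$.

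Let $\chi(x)$ be a cutoff function equal to $1$ for $x\le r$ and to $0$ for $x\ge2r$. Then
\[
|(\p_t+a_h^{-1}\bD_L)(\chi u_h)|\le(Cr^\gamma N+C_r)\,x^{-2}w .
\]
By the choice of $\ve$, the passage from $(-\ve,\gamma-2)$ to itself is admissible with threshold $0$. Proposition \ref{modelest} with $\sigma=0$ gives $N\le Cr^\gamma N+C_r$. Fix $r$ with $Cr^\gamma\le\frac12$, and let $h\to0$.
\end{proof}

\begin{lem}\label{West}
We have $|W|\le Cw_{1+\xi,\gamma-1}$.
\end{lem}

\begin{proof}
Differentiate \eqref{dT} in time. With $\dot g=\p_tg$, we have
\[
g^{ij}\p_t\Gamma^k_{ij}=\nabla^i\dot g_i^{\,k}-\tfrac12\nabla^k\tr\dot g .
\]
Insert \eqref{flow}. The Ricci term drops out by the Bianchi identity, and we obtain
\[
\p_tW^k+\Delta W^k-\Ric^k_lW^l=-\dot g^{ij}\bigl(\Gamma^k_{ij}(g)-\Gamma^k_{ij}(\tilde g)\bigr)=:f^k .
\]
This equation has the form $(\p_t+a^{-1}\bD)W=\cE W+f$. By Lemma \ref{gdot} and \eqref{w},
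\[
|f|\le Cx^{\gamma-1}w_{-\ve,\gamma-2}\le Cx^{\gamma/2-2}w_{1+\xi,\gamma-1}.
\]
By Lemma \ref{vector}, the passage from $(\gamma-1,\gamma-1)$ to $(1+\xi,\gamma-1)$ is admissible with threshold $1+\xi$. Apply Proposition \ref{boot}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
Since $2\Ric=\cL_Wg-\p_tg$, the two lemmas and \eqref{interp} give
\[
|\Ric|\le Cw_{\xi-\ve,\,\gamma-2-\ve}.
\]
Put $\beta'=\min\{\beta,\xi\}$. The passage from $(\xi-\ve,\gamma-2-\ve)$ to $(\xi,\beta')$ is admissible with threshold $\xi$. Indeed, $\gamma-2-\ve>-2>1-n-\xi$, and every $\zeta(\lambda)<\xi$ is negative and smaller than $\xi-\ve$. So \eqref{frozen} and Proposition \ref{boot} give $|\Ric|\le Cw_{\xi,\beta'}$.

Because $\xi>-1$ and $\beta>-2$, it follows from \eqref{w} that for small $\sigma>0$,
\[
|\Ric|^2\le Cw_{2\xi,2\beta'}\le Cx^{\sigma-2}w_{0,\beta}.
\]
Apply Proposition \ref{boot} to the equation for $R$ in \eqref{frozen}, with threshold $0$ and starting from $(\gamma-2,\gamma-2)$. This gives $|R|\le Cw_{0,\beta}$.
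\end{proof}

\section{Positivity of curvature along the flow}

Suppose $R_{g(0)}\ge c$. We work on a compact time interval on which the function $c(t)$ of \eqref{lower} is finite. If $c>0$, the estimate then shows that $T<m/2c$. Since $|\Ric|^2\ge R^2/m$ and $c'=\frac2mc^2$, the function $u=c(t)-R$ satisfies
\begin{equation}\label{riccati}
(\p_t-\cD)u\le Bu-\tfrac2mu^2\quad\text{where }u\ge0,\qquad B=\tfrac4m\max|c(t)| .
\end{equation}

\subsection{Singular sets of codimension at least four}

In the next theorem nothing is assumed about the curvature or the shape of the singular set.

\begin{thm}\label{general}
Let $(g,W)$ be a smooth solution of \eqref{flow} on $M\times[0,T]$, where $M$ is any manifold without boundary. Suppose there are a smooth proper function $V\colon M\to[1,\infty)$ and a constant $A$ such that at all times
\begin{equation}\label{V}
\cD V\le AV,\qquad|\nabla V|^2\le AV^3 .
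\end{equation}
Then $R_{g(0)}\ge c$ implies \eqref{lower}.
\end{thm}

\begin{proof}
We compare $u$ with two positive strict supersolutions of \eqref{riccati}.

First let $\rho=V^{-1/2}\le1$. Then $|\nabla\rho|^2\le A/4$ and $\cD\rho\ge-A/2$. On the relatively compact set $\{\rho>\delta\}$ we therefore have
\[
\cD(\rho-\delta)^{-2}\le3A(\rho-\delta)^{-4}.
\]
If $\frac2mC>3A+B$, then $C(\rho-\delta)^{-2}$ is a strict supersolution which is infinite on the boundary. Hence it bounds $u$. Letting $\delta\to0$ gives $u\le CV$.

Next, given $\ve>0$, choose $b\in(1,2]$ with $Ab(b-1)\le4\ve/m$. With $K=2A+B+1$ and $\delta>0$ put
\[
\Psi=e^{Kt}(\ve V+\delta V^b).
\]
We have $\cD V^b\le AbV^b+Ab(b-1)V^{b+1}$. The last term is absorbed by the mixed term of $\frac2m\Psi^2$:
\[
(\p_t-\cD-B)\Psi+\tfrac2m\Psi^2\ge\Psi+\delta e^{Kt}\bigl(\tfrac{4\ve}m-Ab(b-1)\bigr)V^{b+1}>0 .
\]
Since $u\le CV$ and $b>1$, we have $u<\Psi$ outside a compact set. So $u\le\Psi$ everywhere. Let $\delta\to0$ and then $\ve\to0$; the constant $K$ depends on neither.
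\end{proof}

Suppose that $x>0$ is a function with compact superlevel sets, and that for small $x$,
\begin{equation}\label{codim}
|\nabla x|\le C,\qquad x\,\cD x\ge(3-Cx^\gamma)|\nabla x|^2 .
\end{equation}
Then \eqref{V} holds for a function equal to $x^{-2}+x^{\sigma-2}$ for small $x$, where $\sigma=\gamma/2$. Indeed, there
\[
\cD V\le|\nabla x|^2\bigl(-\sigma(2-\sigma)x^{\sigma-4}+Cx^{\gamma-4}\bigr)\le0 .
\]

\begin{cor}
Let $\tilde g=dx^2+x^2g_F+\phi^*g_B+\cO(x^\gamma)$ be a compact incomplete edge metric as in \cite{Ve}, with fibres of dimension $n\ge3$. Let $g(t)$ be a smooth Ricci de Turck flow with background $\tilde g$, uniformly equivalent to $\tilde g$. Suppose that near the edge the ratio of the largest to the smallest eigenvalue of $g(t)$ with respect to $\tilde g$ is at most $n/3+O(x^\gamma)$. Then $R_{g(0)}\ge c$ implies \eqref{lower}.
\end{cor}

\begin{proof}
By \eqref{dT}, $\cD f=g^{ij}\tilde\nabla^2_{ij}f$. Moreover $x\tilde\nabla^2x=x^2g_F+O(x^\gamma)$. Let $\ell_-$ and $\ell_+$ be the extreme eigenvalues. Then $x\cD x\ge n/\ell_+-Cx^\gamma$ and $|\nabla x|^2\le1/\ell_-+Cx^\gamma$. This gives \eqref{codim}.
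\end{proof}

\subsection{Conical flows}

Along a conical flow,
\begin{equation}\label{Dx}
|\nabla x|^2=a^{-1}+O(x^\gamma),\qquad x\cD x=na^{-1}+O(x^\gamma).
\end{equation}
So \eqref{codim} holds if $n\ge3$. For $n=2$ we use Theorem \ref{A} and the following lemma.

\begin{lem}\label{L1}
Consider a conical flow with $n\ge2$ and $|R|\le Ct^{\gamma/2-1}$. Let $v$ be continuous on $M\times[0,T]$, with $v(\cdot,0)=0$. Suppose that
\[
0\le v\le Ct^{\gamma/2-1},\qquad(\p_t-\cD)v\le Ct^{\gamma/2-1}v,
\]
the latter in the sense of distributions. Then $v=0$.
\end{lem}

\begin{proof}
The volume form satisfies $\p_t\,d\mu=(\dv W-R)\,d\mu$. Let $\chi=\chi(x/\eta)$ vanish for $x\le\eta$ and equal $1$ for $x\ge2\eta$. Then $J=\int v\chi\,d\mu$ satisfies
\[
J'\le Ct^{\gamma/2-1}J-\int v\,(\Delta\chi+W\chi)\,d\mu\le Ct^{\gamma/2-1}(J+\eta^{n-1}).
\]
Since $J(0)=0$ and $t^{\gamma/2-1}$ is integrable, Gronwall's inequality gives $J\le C\eta^{n-1}$. Let $\eta\to0$.
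\end{proof}

\begin{proof}[Proof of Theorem \ref{C} for $m\ge3$]
For $n\ge3$, \eqref{lower} follows from Theorem \ref{general}. For $n=2$ the cone is flat, so Theorem \ref{A} gives $|R|\le Ct^{\gamma/2-1}$. By \eqref{riccati}, Lemma \ref{L1} applies to $v=\max\{u,0\}$.

Now let $c=0$, and suppose that $R$ vanishes at some point at a time $t_1>0$. By the strong maximum principle $R\equiv0$ on $[0,t_1]$. Then \eqref{evol} shows that $g(0)$ is Ricci-flat. So if $g(0)$ is not Ricci-flat, $R>0$ for $t>0$.

It remains to bound $R$ from below near the tip. Fix $0<t_0<t_1$. By \eqref{Dx} there is $C_1$ with $\cD x\ge1/(C_1x)$ and $\cD x^{-1/2}\le0$ for small $x$. Choose a small $r$ with $C_1r^2<t_1-t_0$. On $\{x\le r\}\times[t_0,t_1]$ the function
\[
\varphi=t-t_0-C_1r(r-x)
\]
satisfies $(\p_t-\cD)\varphi\le0$, and $\varphi\le0$ at $t=t_0$. Choose $\eta>0$ with $R\ge\eta\varphi$ at $x=r$. The maximum principle gives $R+\delta x^{-1/2}\ge\eta\varphi$ for every $\delta>0$. Hence $R(\cdot,t_1)\ge\eta(t_1-t_0-C_1r^2)>0$ for $x\le r$.
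\end{proof}

\subsection{Invariant curvature cones}

We use the main theorem of Richard and Seshadri \cite{RS}. It states that if $m\ge4$ and a cone $\cK$ as in Theorem \ref{D} contains a nonzero Ricci-flat curvature operator, then $\cK$ is either the whole space or the half-space $\{R\ge0\}$.

\begin{proof}[Proof of Theorem \ref{D}]
Rescaling $g(0)$ at the tip shows that the curvature of $\bg$ lies in $\cK$. If $\bg$ is not flat, the claim follows from \cite{RS} and Theorem \ref{C}.

So assume that $\bg$ is flat. Then $\Rm=\cO(x^{\gamma-2})$, and \eqref{evol} gives $(\p_t+a^{-1}\bD)\Rm=\cE\Rm$. For $n\ge3$ the argument of \S\ref{stable} yields
\[
|\Rm|\le Cw_{0,\gamma-2}\le Ct^{\gamma/2-1}.
\]
For $n=2$ the same bound follows from Theorem \ref{A}, since $\Ric$ determines $\Rm$.

Let $\Phi=\operatorname{dist}(\cdot,\cK)$, and let $Q$ be the quadratic vector field of Hamilton's ODE. For $S\notin\cK$ let $S'$ be the nearest point of $\cK$. Invariance of $\cK$ gives $D\Phi_S(Q(S'))\le0$, and therefore
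\[
D\Phi_S(Q(S))\le|Q(S)-Q(S')|\le C|S|\,\Phi(S).
\]
The radial mollifications $\Phi_\delta$ are smooth, convex and invariant, and they satisfy $D\Phi_\delta(Q(S))\le C(|S|+\delta)(\Phi_\delta(S)+\delta)$. The evolution equation of the curvature in moving orthonormal frames \cite{Ha} gives
\[
(\p_t-\cD)\Phi_\delta(\Rm)\le D\Phi_\delta(Q(\Rm)).
\]
Letting $\delta\to0$, we find that $v=\Phi(\Rm)\le|\Rm|$ satisfies $(\p_t-\cD)v\le C|\Rm|v$ in distributions. Lemma \ref{L1} gives $v=0$.
\end{proof}

\section{Optimality of the hypotheses}

Let $\Ric'$ denote the linearization of the Ricci tensor at $\bg$. We recall that
\begin{equation}\label{conf}
\Ric'(f\bg)=-\tfrac{n-1}2\bn^2f+\tfrac12(\bD f)\bg,
\end{equation}
and that $\Ric'(k)=\frac12\bD_Lk$ for transverse traceless $k$.

\subsection{The growth rate of the Ricci curvature}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Here $\alpha=\xi+2\in(1,2)$. Let $v$ be a corresponding eigenfunction. Then $x^\alpha v$ is harmonic, so $h_0=x^\alpha v\bg$ satisfies $\bD_Lh_0=0$.

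With background $\bg$, the de Turck operator is $\mathcal Q(\bg+h)=-\bD_Lh+N(h)$, where $N$ is at least quadratic. Let $\|\cdot\|_{j,s}$ be the norm of $x^sC^{j,1/2}$, with H\"older norms taken on rescaled annuli. Choose $\alpha'\in(\alpha,2\alpha)$ which is not the real part of an indicial root of $\bD_L$. Then on the entire cone
\[
\bD_L\colon x^{\alpha'}C^{2,1/2}\to x^{\alpha'-2}C^{0,1/2}
\]
is an isomorphism \cite{MP}.

Let $\chi$ be a cutoff function which equals $1$ near the tip and is supported in $\{x<1\}$. For small $h,h'$, with norms taken over $\{x\le1\}$,
\[
\|\chi N(h)-\chi N(h')\|_{0,\alpha'-2}\le C(\|h\|_{2,\alpha}+\|h'\|_{2,\alpha})\|h-h'\|_{2,\alpha}.
\]
For small $\ve\neq0$ the contraction principle thus gives a solution $k\in x^{\alpha'}C^{2,1/2}$ of $k=\bD_L^{-1}\bigl(\chi N(\ve h_0+k)\bigr)$.

Near the tip, $g=\bg+\ve h_0+k$ satisfies $\mathcal Q(g)=0$, and $k=\cO(x^{\alpha'})$ by elliptic regularity. By \eqref{conf},
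\[
\Ric(g)(\p_x,\p_x)=-\ve\,\tfrac{n-1}2\,\alpha(\alpha-1)\,x^{\xi}v+O(x^{\alpha'-2}).\qedhere
\]
\end{proof}

\subsection{Loss of bounded Ricci curvature}

\begin{proof}[Proof of Theorem \ref{B}(2)]
We first find an eigensection $\phi$ of $\square_L$ with eigenvalue $\lambda<0$, and a homogeneous tensor $k=\cO(x^2)$, such that
\[
c_0:=\int_F\langle\Ric'(k),\phi\rangle\ne0 .
\]
By Theorem \ref{char} there are two cases.

Suppose that a transverse traceless tensor $h$ on $F$ is an eigentensor of the Einstein operator with eigenvalue $\lambda<0$. Then $\phi=x^2h$ has norm independent of $x$ and satisfies $\square_L\phi=\lambda\phi$; see \cite[\S3]{KV}. The tensor $k=x^2\phi$ is transverse traceless on the cone, and $\Ric'(k)=\frac12(\lambda-2n-2)\phi$.

Otherwise there is a harmonic function $f=x^\alpha v$ with $1<\alpha<2$. Its Hessian is trace-free, divergence-free and annihilated by $\bD_L$. So $\phi=x^{2-\alpha}\bn^2f$ is an eigensection with $\lambda=(\alpha-2)(\alpha+n-3)<0$. Take $k=x^2v\bg$. By \eqref{conf} and homogeneity, $c_0$ is a nonzero multiple of
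\[
\int_{x<1}\langle\bn^2(x^2v),\bn^2f\rangle=\int_{x=1}\bn^2f\bigl(\p_x,\bn(x^2v)\bigr)=\alpha(\alpha-1)(\alpha+n+1)\int_Fv^2>0 .
\]

Let $g(0)$ be any metric equal to $\bg+k$ near the tip. Then $\Ric(g(0))=\Ric'(k)+O(x^2)$ is bounded. Suppose that a conical flow of bounded Ricci curvature starts at $g(0)$. The function $e(x,t)=\int_F\langle\Ric,\phi\rangle$ is bounded. By \eqref{frozen} and \eqref{interp},
\[
(\p_t+a^{-1}L_\lambda)e=O(x^{\gamma/2-2}),\qquad e(x,0)=c_0+O(x^2).
\]
Since $a(0)=1$, a subsequence of $e(ry,r^2\tau)$ converges as $r\to0$ to a bounded solution of $(\p_\tau+L_\lambda)e_\infty=0$ on $(0,\infty)\times[0,\infty)$, with initial value $c_0$. As $\zeta(\lambda)<0$, Lemma \ref{transform} applies. For $z>0$ the function $I_z(\tau)=e^{z^2\tau}I_z(0)$ is bounded as $\tau\to\infty$, so it vanishes. Hence $e_\infty=0$, contradicting $c_0\ne0$.
\end{proof}

\subsection{A counterexample in dimension two}

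\begin{proof}[Proof of the last assertion of Theorem \ref{C}]
Fix $\theta\in(\frac12,1)$, and on $\mathbb C\setminus\{0\}$ consider
\[
g_0=\frac{4\theta^2|z|^{2\theta-2}}{(1+|z|^{2\theta})^2}\,|dz|^2,\qquad W=\frac{\p}{\p\operatorname{Re}z}.
\]
The metric $g_0$ has $R=2$ and cone angle $2\pi\theta$ at $0$ and at $\infty$. Put $\gamma_0=2-1/\theta\in(0,1)$. The field $W$ is conformal, and $W=\cO(x^{\gamma_0-1})$ at both tips. In particular $|W|\in L^p$ for some $p>2$. For $g=Ug_0$, equation \eqref{flow} reads
\begin{equation}\label{log}
\p_tU=\dv_0(U^{-1}\nabla U+UW)-2,\qquad U(\cdot,0)=1 .
\end{equation}

Replace $U^{-1}$ by $\kappa(\widehat U)$, where $\widehat U$ is a given continuous function, and $\kappa$ is smooth, lies between positive constants and equals $1/s$ for $s\in[\frac12,2]$. In area-preserving bi-Lipschitz charts on the sphere this is a linear, uniformly parabolic equation in divergence form, with drift in $L^p$. By \cite[Ch.~III]{LSU} it has a unique weak solution, which obeys a H\"older bound up to $t=0$ that is independent of $\widehat U$. The map $\widehat U\mapsto U$ is continuous and compact, so Schauder's theorem gives a fixed point.

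For a short time the fixed point takes values in $[\frac12,2]$, and so it solves \eqref{log}. Regularity theory on rescaled annuli shows that it is smooth, and that $U=a(t)+\cO(x^\gamma)$ at each tip for some $\gamma\in(0,\gamma_0]$. Thus $(Ug_0,W)$ is a conical flow.

Taking the trace of \eqref{flow} gives $R=\dv_0W+W(\log U)-\p_t\log U$. Hence near $z=0$,
\[
\int_0^tR\,ds=t\,\dv_0W+O(x^{\gamma_0+\gamma-2})+O(1).
\]
On the positive real axis, $\dv_0W\sim-(2-2\theta)/|z|$, which is asymptotic to a negative multiple of $x^{\gamma_0-2}$. So the integral tends to $-\infty$ as $z\to0$ along this axis, for every $t>0$.
\end{proof}

\end{document}
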